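# The minimum size of multiple blocking sets in PG(2,q)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r$ be the order of the largest proper subfield of $\mathbb F_q$. We prove that, for $t\ge2$ and $r$ large in terms of $t$, the smallest $t$-fold blocking sets of $\mathrm{PG}(2,q)$ have exactly $t(q+q/r+1)$ points. This settles a conjecture of Csajbók, Kepes, Robin, Sógor, Wang and Williams. The main step is a splitting theorem, valid in every characteristic: a $t$-fold blocking set with at most $(t+\varepsilon_t)q$ points is a disjoint union of $t$ blocking sets.

## 1. Introduction

A *$t$-fold blocking set* of $\mathrm{PG}(2,q)$ is a point set meeting every line in at least $t$ points. For $t=1$ it is a *blocking set*, and it is *nontrivial* if it contains no line. Let $\tau_t(q)$ be the minimum size of a $t$-fold blocking set. Throughout, $p$ is the characteristic.

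Motivated by conjectures of Sziklai [11], Csajbók et al. [7, Conjecture 1.1] conjectured that

$$\tau_t(q)=t\,(q+q/r+1)$$

whenever the order $r$ of the largest proper subfield of $\mathbb F_q$ is large enough in terms of $t$. For $t=1$ the conjecture refers to nontrivial blocking sets.

### Previous results

* **One blocking set.** Bruen [6] proved the bound $q+\sqrt q+1$. Sziklai's recent preprint [12] proves the case $t=1$ of the conjecture. It also proves the linearity conjecture for small minimal blocking sets whose exponent $e$ satisfies $p^e\ne3,4$.
* **Lower bounds for $t\ge2$.** Blokhuis, Storme and Szőnyi [5] treated sets with fewer than $t(q+1)+c_pq^{2/3}$ points, where $c_2=c_3=2^{-1/3}$ and $c_p=1$ otherwise. For small $t$, such sets do not exist if $q$ is a nonsquare, and they contain $t$ disjoint Baer subplanes if $q$ is a square. This proves the conjecture for square $q$. Refinements and a $t \pmod p$ theorem are in [4].
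* **Constructions for nonsquare $q$.** After work on $t=2$ in [1, 8], the conjectured size was attained for $t=2,3$ in [7].

To my knowledge, for nonsquare $q$ the lower bound was open for every $t\ge2$, and the construction was open for every $t\ge4$.

### New results

**Theorem A.** For every $t$ there is $\varepsilon_t>0$ such that, for every prime power $q$, every $t$-fold blocking set of $\mathrm{PG}(2,q)$ with at most $(t+\varepsilon_t)q$ points is a disjoint union of $t$ blocking sets.

**Theorem B.** There is an absolute constant $r_1$ with the following property. If $r\ge r_1$ is a prime power, $m\ge3$ and $q=r^m\ge8^t$, then $\mathrm{PG}(2,q)$ contains $t$ pairwise disjoint $\mathbb F_r$-linear blocking sets of size $q+q/r+1$.

**Theorem C.** For every $t\ge2$ there is $r_0(t)$ such that, if the largest proper subfield of $\mathbb F_q$ has order $r\ge r_0(t)$, then
$$\tau_t(q)=t(q+q/r+1).$$
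The sets attaining this size are exactly the disjoint unions of $t$ nontrivial blocking sets of size $q+q/r+1$.

We do not optimise the constants. The constant $\varepsilon_t$ must depend on $t$: there are $(r+1)$-fold blocking sets of size $(r+1)(r^4+r^2+1)$ in $\mathrm{PG}(2,r^4)$ that are not unions of disjoint Baer subplanes [3].

### Method and credit

Denaux, D'haeseleer and Van de Voorde [9] describe linear sets through field reduction and conjugate points, where they become varieties of low degree. They then count the linear sets through prescribed points. Both ideas have loose parallels below.

In the proof of Theorem A, a set that does not split gives a multivalued algebraic function. We replace the Frobenius conjugates of its argument by independent variables, one at a time, and show that the degree in each new variable stays bounded. Multivaluedness would make this process continue forever, although there are only finitely many conjugates.

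For Theorem B we count the copies of a linear set through one, two and three points, and then apply Gowers' quasirandomness argument [10].

The expansion of the Rédei polynomial in Section 2 is classical [4, 5]. The use of Hasse derivatives on lacunary identities goes back to Ball [2]. For $t=1$, where all functions are rational, counterparts of Lemma 4.2 and of the extraction of Frobenius powers occur in [12]. The count in Section 6 is also in [12]; we include it so that Theorems A–C do not depend on that preprint.

## 2. Reduction to an irreducible form

We work dually. A *$t$-cover* is a set of lines such that every point of $\mathrm{PG}(2,q)$ lies on at least $t$ of them. Put $k=\overline{\mathbb F}_q$, $u=x^q-x$ and $v=y^q-y$. Consider nonzero forms
$$\Phi=\sum_{i=0}^tF_i(x,y)\,U^{t-i}V^i,\qquad F_i\in k[x,y].$$
Suppose $d=\max\deg F_i<q$, and let $G_i$ be the homogeneous part of $F_i$ of degree $d$. Then $\Phi(x,y;u,v)$ has degree $tq+d$, with top part $\sum G_ix^{q(t-i)}y^{qi}$.

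Let $1\le c<q$. Call $\Phi$ a *datum of degree $t\ge1$* if:

* it is irreducible in $k[x,y,U,V]$, and all $\deg F_i\le c$;
* $R=\Phi(x,y;u,v)$ is, up to a constant, a product of distinct $\mathbb F_q$-lines that do not all pass through one projective point.

For $t\ge2$ there are at least $2q$ lines, so they are automatically not concurrent. Sections 3–5 prove the following.

**Proposition 2.1.** For each $t\ge2$ there is $\varepsilon>0$ such that no datum of degree $t$ has $c\le\varepsilon q$.

*Proof of Theorem A from Proposition 2.1.* Let $\mathcal L$ be a $t$-cover with $tq+c$ lines. Counting incidences gives $c\ge1$, and we may assume $(t+1)c<q$. Choose a line at infinity outside $\mathcal L$, and let $R$ be the product of the affine equations of the lines of $\mathcal L$.

Division by $u$ and $v$ gives $R=\sum F_{ij}u^iv^j$, where $F_{ij}$ has degree less than $q$ in each variable and $\deg F_{ij}+q(i+j)\le tq+c$. Take a nonzero $F_{ij}$ with $i+j$ minimal. It is nonzero at some point of $\mathbb F_q^2$, and $R$ has multiplicity $i+j$ there. Hence $i+j\ge t$. So only terms with $i+j=t$ occur, and $R=\Phi(x,y;u,v)$ with coefficients of degree at most $c$.

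The irreducible factors of $\Phi$ are forms in $U,V$ with coefficients of degree at most $c$. Their evaluations at $(u,v)$ partition $\mathcal L$. If $c/q$ is small, Proposition 2.1 shows that every factor has degree $0$ or $1$ in $U,V$. Thus exactly $t$ factors have the form $F_0U+F_1V$.

The lines of such a factor cover all affine points. We claim that its top coefficients satisfy
$$xG_0+yG_1=0.\tag{1}$$
On $\mathbb F_q^2$ this form agrees with the top part $G_0x^q+G_1y^q$. If (1) failed, the at least $q$ lines of the factor would therefore have at most $c+1$ points at infinity. Every other point at infinity lies on at least $t$ lines of $\mathcal L$. This gives $tq+c\ge q+t(q-c)$, a contradiction.

By (1), the lines of the factor also cover all points at infinity. We have found $t$ disjoint $1$-covers, and we add any remaining lines to one of them. ∎

## 3. Tools

Fix a datum of degree $t\ge1$ with $c\le\varepsilon q$. Implied constants depend only on $t$ unless indicated otherwise, and $\varepsilon$ is sufficiently small. Note that $q\ge1/\varepsilon$.

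### 3.1 The function field and its lines

The $F_i$ are not all constant. Otherwise irreducibility gives $t=1$, the top part of $R$ is a $q$-th power, and all the lines are parallel. So $\Phi$ has no constant linear factor. That is, $F_t\ne0$ and $\Phi(x,y;1,\alpha)\ne0$ for every $\alpha\in k$.

On an $\mathbb F_q$-line of slope $\alpha$ we have $v=\alpha u$. Hence a line of $R$ with slope $\alpha$ divides $\Phi(x,y;1,\alpha)$. Similarly, a vertical line of $R$ divides $F_t$. Thus *each parallel class contains at most $c$ lines of $R$.*

At a point $(x_0,y_0)\in\mathbb F_q^2$ where $F_t\ne0$, the lowest part of $R$ is $\Phi(x_0,y_0;x_0-x,y_0-y)$. So exactly $t$ lines pass through this point, and this binary form is squarefree. Such points exist. Consequently $\Phi(x,y;1,T)$ is separable and irreducible over $K=k(x,y)$. Let $a$ be a root, and put
$$L=K(a),\qquad b=y-ax,\qquad z=(x,y).$$
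Then $[L:K]=t$.

Call a line $\ell:y=a_\ell x+b_\ell$ of $R$ *admissible* if it does not divide $\Delta=F_t\cdot\operatorname{disc}_T\Phi(x,y;1,T)$. There are at least $q-O(c)$ admissible lines.

The ring $k[x,y,\Delta^{-1},a]$ is étale over $k[x,y]$. For admissible $\ell$ it maps to $k(x)$ by $y\mapsto a_\ell x+b_\ell$, $a\mapsto a_\ell$. Its localisation at the kernel is a discrete valuation ring $O_\ell$ with residue field $k(x)$. We write $\bar\alpha$ for the residue of $\alpha\in O_\ell$. In particular $\bar a=a_\ell$ and $\bar b=b_\ell$.

The substitution $z\mapsto z+\omega$, with $\omega=(\xi,\eta)$, extends uniquely to the Taylor homomorphism
$$\tau:L\to L[[\xi,\eta]],\qquad \tau\alpha=\sum_\gamma(D^\gamma\alpha)\,\omega^\gamma .$$
We use these standard properties of the Hasse derivatives $D^\gamma$.

* The series $\tau(D^\gamma\alpha)$ is the $\gamma$-th Hasse derivative of $\tau\alpha$ with respect to $\omega$.
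* The common kernel of the two first derivatives is $L^p$. Hence, if $s$ is the largest power of $p$ for which a nonconstant $\alpha$ lies in $L^s$, then $\tau\alpha-\alpha$ has order $s$.
* By Hensel's lemma, each $D^\gamma$ preserves $O_\ell$, and $\bar\alpha(x+\xi)=\overline{\tau\alpha}(\xi,a_\ell\xi)$.

### 3.2 Heights

Let $Z=(Z_1,\dots,Z_j)$ be new *pairs* of variables, and put $Z_0=z$. For $\alpha\in L(Z)$, let $\chi_\alpha$ be its characteristic polynomial over $K(Z)$, scaled to be primitive in $k[Z_0,\dots,Z_j][T]$. Define $h_i(\alpha)$ to be the degree of $\chi_\alpha$ in the pair $Z_i$. For a tuple, take the maximum over its entries. On $L$ write $h=h_0$. Thus $1\le h(a)\le c$.

**Lemma 3.1.** The following hold, with constants independent of $j$.

1. Both $h_i(\alpha+\beta)$ and $h_i(\alpha\beta)$ are at most $h_i(\alpha)+h_i(\beta)$, and $h_i(\alpha^m)=|m|h_i(\alpha)$. A root of a nonzero polynomial of bounded degree, whose coefficients have $h_i\le H$, has $h_i=O(H)$.
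2. A Hasse derivative of $\alpha$ of order at most $M$, in any of the variables, has $h_i=O_M(h_i(\alpha))$.
3. If $h_0(\alpha)=0$, then $\alpha\in k(Z)$.
4. For $i\ge1$, the reduced numerator and denominator of $\alpha$ in $L[Z]$ have degree at most $h_i(\alpha)$ in $Z_i$. If both have degree at most $1$ in $Z_i$, then $h_i(\alpha)\le t$.
5. A nonzero $\alpha\in L$ is a unit of $O_\ell$ for all but at most $2h(\alpha)$ admissible lines. If $\alpha\in O_\ell$, the rational function $\bar\alpha$ has degree at most $h(\alpha)$.

*Proof.* (1) Gauss's lemma gives
$$h_i(\alpha)=\sum_\nu\deg\nu\sum_\iota\max\{0,-\nu(\iota\alpha)\}.$$
Here $\nu$ runs over the prime divisors of the projective $Z_i$-plane over the field of the other variables, each extended to a normal closure, and $\iota$ runs over the $t$ embeddings. The assertions follow from the ultrametric inequality and from $h_i(1/\alpha)=h_i(\alpha)$.

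(2) The primitive minimal polynomial of $\alpha$ is separable and divides $\chi_\alpha$. Implicit differentiation expresses the derivative through $O_M(1)$ field operations on $\alpha$, the coefficients of this polynomial, and their derivatives. Apply (1).

(3) The element $\alpha$ is algebraic over $k(Z)$, which is algebraically closed in $L(Z)$.

(4) If $\alpha=P/P'$ is reduced, then $P'T-P$ divides $\chi_\alpha$, and $\chi_\alpha$ divides the norm of $P'T-P$ in $K[Z][T]$.

(5) Both $\alpha$ and $1/\alpha$ are integral over $O_\ell$ unless $\ell$ divides the leading or the constant coefficient of $\chi_\alpha$. The restriction of $\chi_\alpha$ to $\ell$ is nonzero by primitivity, has degree at most $h(\alpha)$ in $x$, and has $\bar\alpha$ as a root. ∎

Part (5) gives the **vanishing principle**: *an element $\alpha\in L$ with zero residue on more than $2h(\alpha)$ admissible lines is zero.*

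### 3.3 Maps that preserve lines

Let $\mathbb K$ be either $L$ or $L(Z)$, with the Taylor homomorphism in one chosen pair of variables. For $\varphi\in\mathbb K^2$ put
$$\varphi^{[m]}(w)=\sum_{|\gamma|=m}(D^\gamma\varphi)w^\gamma .$$
Thus $\varphi^{[1]}(w)=Jw$, where $J$ is the Jacobian matrix. Write $\wedge$ for the determinant of two vectors.

Suppose $J$ is invertible. Let $\lambda_1$ be the first coordinate of $J^{-1}D^{(2,0)}\varphi$ and $\lambda_2$ the second coordinate of $J^{-1}D^{(0,2)}\varphi$. Put $\lambda(w)=\lambda_1w_1+\lambda_2w_2$. Define a projective transformation $\Pi_\varphi$ by
$$\Pi_\varphi(w)=\varphi+\frac{Jw}{1-\lambda(w)},\qquad
\Pi_\varphi^{-1}(Y)=\frac{J^{-1}(Y-\varphi)}{1+\lambda(J^{-1}(Y-\varphi))}.\tag{2}$$

**Lemma 3.2.** Let $M\ge2$. Suppose $J$ is invertible and $\varphi^{[1]}(w)\wedge\varphi^{[m]}(w)=0$ identically in $w$ for $2\le m\le M$. Then $\tau\varphi\equiv\Pi_\varphi(\omega)$ modulo terms of degree at least $M+1$.

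*Proof.* The case $m=2$ of the hypothesis gives $\varphi^{[2]}=\lambda\varphi^{[1]}$. So $\psi=\Pi_\varphi^{-1}(\tau\varphi)$ equals $\omega$ plus terms of degree at least $3$.

Apply $\tau$ to the hypothesis. It then says that the formal arc $\theta\mapsto(\tau\varphi)(\omega+\theta w)$ lies on its tangent line modulo $\theta^{M+1}$. Projective transformations preserve this property, so $\psi$ has it too.

Suppose $\psi=\omega+P(\omega)+\cdots$, where $P\ne0$ is homogeneous of degree $m$ and $3\le m\le M$. Write $P(\omega+w)=\sum P_i$, with $P_i$ of degree $i$ in $w$. The lowest terms in $\omega$ of $\psi^{[1]}\wedge\psi^{[i]}=0$ give $w\wedge P_i=0$ for $2\le i\le m$. Hence $w\wedge P(\omega+w)$ has degree at most $2$ in $w$.

The case $i=m$ also gives $P(w)=e(w)w$ for a nonzero form $e$ of degree $m-1$. But then $w\wedge P(\omega+w)=e(\omega+w)(w\wedge\omega)$ has degree $m\ge3$ in $w$, a contradiction. ∎

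## 4. A Frobenius equation

Powers of vectors are taken coordinatewise.

**Lemma 4.1.** Let $M\ge2$, and let $\varepsilon$ be small in terms of $t$ and $M$. Then $a_y\ne0$. Moreover, there are a power $s\ge M$ of $p$ and a vector $f\in L^2\setminus(L^p)^2$ such that
$$f_2^s=af_1^s+b,\qquad h(f)=O(h(a)/s).\tag{3}$$
The last constant does not depend on $M$.

*Proof.* Factor $\Phi=(V-aU)\Phi_1(U,V)$ over $L$. Then $R=EE_1$, where
$$E=v-au=y^q-ax^q-b,\qquad E_1=\Phi_1(u,v).$$
Since $M<q$, for $0<|\gamma|\le M$ we have
$$D^\gamma E=-x^qD^\gamma a-D^\gamma b.$$

Fix an admissible line $\ell$. For $x_0\in\mathbb F_q$, let $\mu(x_0)$ be the number of lines of $R$ through the point of $\ell$ with abscissa $x_0$. Let $S=\{x_0:\mu(x_0)>t\}$. The polynomial $F_t$ vanishes at the corresponding points, so $|S|\le c$. At least $tq-c$ lines of $R$ are not parallel to $\ell$, and each point outside $S$ lies on at most $t-1$ of them. Therefore
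$$\sum_{x_0\in S}\mu(x_0)\ge q-c.\tag{4}$$

Consider the list consisting of $\Phi_1(1,a)$ and the derivatives of order at most $M$ of $a$, of $b$, and of the coefficients of $\Phi_1$. These elements lie in $O_\ell$ and have height $O_M(c)$. Let $e(x_0)$ be the sum of $|\operatorname{ord}_{x_0}\bar\alpha|$ over the nonzero residues in this list. Then $\sum_{x_0}e(x_0)=O_M(c)$.

The residue $\bar E_1=u^{t-1}\overline{\Phi_1(1,a)}$ is nonzero, because $\ell\nmid\Delta$. It has order at most $t-1+e(x_0)$ at $x_0$. The derivatives of $E_1$ of order at most $M$ have residues of order at least $-e(x_0)$. Those of $R$ have residues of order at least $\mu(x_0)-M$. Applying the Leibniz rule to $E=R/E_1$ gives
$$\operatorname{ord}_{x_0}\overline{D^\gamma E}\ge\mu(x_0)-O_M(1+e(x_0))\qquad(|\gamma|\le M).\tag{5}$$

For $0<|\beta|,|\gamma|\le M$ put
$$\delta=D^\beta a\,D^\gamma b-D^\gamma a\,D^\beta b=D^\gamma a\,D^\beta E-D^\beta a\,D^\gamma E.$$
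The first expression shows that $h(\delta)=O_M(c)$. The second, with (4) and (5), shows that $\bar\delta$ has at least $q-O_M(c)$ zeros in $S$, counted with multiplicity. Hence $\bar\delta=0$. This holds for every admissible $\ell$, so $\delta=0$. Thus the vectors $(D^\gamma a,D^\gamma b)$ with $0<|\gamma|\le M$ are pairwise proportional.

Differentiating $y=ax+b$ gives $xa_y+b_y=1$. If $a_y=0$, then $E_y=-1$, which contradicts (4) and (5). So $a_y\neq0$, and we can put
$$g_1=-b_y/a_y=x-1/a_y,\qquad g_2=ag_1+b.$$
Then $h(g)=O(h(a))$ and
$$a=\frac{y-g_2}{x-g_1}.\tag{6}$$

By proportionality, $\tau b+g_1\tau a\equiv g_2$ modulo degree $M+1$. Differentiating with respect to $\eta$ gives $\tau g_1\equiv g_1$ modulo degree $M$. It follows that $\tau g_2\equiv g_2$ modulo degree $M$ as well.

If $g$ were constant, (6) would make $\Phi$ a constant multiple of $(x-g_1)V-(y-g_2)U$. Every line of $R$ would then pass through $g$, which is excluded. So there is a largest power $s$ of $p$ with $g\in(L^s)^2$, and $s\ge M$. Write $g=f^s$. ∎

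From now on, **$s$ and $1/\varepsilon$ exceed suitable constants depending only on $t$**. Lemma 4.1 allows this. Since $h(f)\ge1$, we have $s=O(c)$, so $q/s$ is a power of $p$ larger than $1$.

Whenever $q_i=q/s^i$ is an integer, put
$$z_i=z^{q_i},\qquad \ell_i:\ y=a_\ell^{q_i}x+b_\ell^{q_i}.$$
Then $\bar z_i\in\ell_i$. Taking $s$-th roots of the residues in (3) gives
$$\bar f\in\ell_1\qquad\text{whenever }f\in O_\ell^2.\tag{7}$$

"Almost all $\ell$" will mean all admissible lines with $O(c+q_1)$ exceptions. By the vanishing principle, an element of height $O(c+q_1)$ with zero residue for almost all $\ell$ is zero.

**Lemma 4.2.** The Jacobian matrix of $f$ is invertible, and
$$f^s=z+\Pi_f^{-1}(z_1),\tag{8}$$
where the denominator in (2) is nonzero. Moreover $h(f)=O(q_1/s)$.

*Proof.* Let $w_0=(1,a)$. The residue of $f^{[m]}(w_0)$ is the $m$-th Hasse derivative of $\bar f$. By (7), for $m\ge1$ it is parallel to $\ell_1$. So is $\bar z_1-\bar f$. The vanishing principle gives
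$$f^{[1]}(w_0)\wedge f^{[m]}(w_0)=0\quad(m=2,3),\qquad f^{[1]}(w_0)\wedge(z_1-f)=0.\tag{9}$$

By (3) and Lemma 3.1(1), $a$ is not a root of a nonzero polynomial of degree at most $4$ whose coefficients have height $O(h(f))$. Hence the identities for $m=2,3$ hold for every $w$. For the same reason $f^{[1]}(w_0)\ne0$.

Suppose the Jacobian matrix has rank one, and let $(d_1,d_2)$ be a nonzero column. Then $f^{[1]}(w_0)$ is a multiple of this column by a nonzero scalar of height $O(c)$. So $(\bar d_1,\bar d_2)$ is parallel to $\ell_1$ for almost all $\ell$. The element $d_2^s-ad_1^s$ has height $O(s\,h(f)+c)=O(c)$ and zero residue for these lines, so it is zero. Then $a$ is an $s$-th power, contrary to $a_y\ne0$. Thus the Jacobian matrix is invertible.

Define $A\in\mathrm{PGL}_3(L)$ by $A(X)=\Pi_f(X-z)$. Lemma 3.2 gives
$$\tau f\equiv A(z+\omega)\quad\text{modulo degree }4.$$

We claim that $A$ is defined over $L^p$. It is obtained from the base point $z$ and the $2$-jet of $f$ by a fixed rule, polynomial in these data and in $1/\det J$. Applied to the $2$-jet of a projective transformation at any base point, this rule returns that transformation. Now $\tau A$ is obtained by the rule from the base point $z+\omega$ and the $2$-jet of $\tau f$. Modulo degree $2$, this is the $2$-jet of $A$ at $z+\omega$. So $\tau A\equiv A$ modulo degree $2$, up to a scalar. After one entry is normalised to $1$, all entries of $A$ have zero first derivatives. This proves the claim.

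The line through $z$ with direction $w_0$ contains $f^s$, by (3). Its image under $A$ contains $z_1$, by (9). Hence $z$, $f^s$ and $A^{-1}(z_1)$ are collinear. The last two points are defined over $L^p$. But $z$ lies on no line defined over $L^p$, because $1,x,y$ are linearly independent over $L^p$. Therefore $A^{-1}(z_1)$ is the affine point $f^s$, which proves (8).

Finally, (8) gives $s\,h(f)=O(h(f)+q_1)$, and $s$ is large. ∎

## 5. Descent: proof of Proposition 2.1

Assume $t\ge2$. By (6), $f^s\notin K^2$, and hence $f\notin K^2$. All constants in this section are independent of the level $j$.

### 5.1 Conjugates as independent variables

Suppose $q_j$ is an integer. If $\alpha\in L(Z_1,\dots,Z_j)$ is regular at $(z_1,\dots,z_j)$, write $\alpha^*\in L$ for its value there. Since $\tau z_i\equiv z_i$ modulo degree $q_j$, evaluation commutes with the $x,y$-derivatives of order less than $q_j$.

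Call $\alpha$ *short* at level $j$ if $h_0(\alpha)<q_j$ and $h_i(\alpha)<s$ for $1\le i\le j$.

**Lemma 5.1.** A nonzero short $\alpha$ is regular at $(z_1,\dots,z_j)$, and
$$\alpha^*\ne0,\qquad h(\alpha^*)\le h_0(\alpha)+\sum_iq_ih_i(\alpha).$$
Substituting only $Z_j=z_j$ increases $h_0$ by at most $q_jh_j(\alpha)$ and increases no other height. The same statements hold if all the $q_i$ are divided by a common divisor.

*Proof.* Consider a nonzero polynomial over $k$ of degree less than $q_j$ in $Z_0$ and less than $s$ in each other $Z_i$. The substitution sends its distinct monomials to distinct monomials, by uniqueness of the digits in $e_0+\sum e_iq_i$. So it has nonzero value.

This applies to the leading and constant coefficients of $\chi_\alpha$. Thus $\alpha$ and $1/\alpha$ are integral over the local ring of $L[Z]$ at the point, and so they lie in it. That ring is the tensor product of $L$ with the corresponding local ring of $K[Z]$. Hence characteristic polynomials commute with evaluation, which gives the height bound. Partial evaluation is treated in the same way. The proof uses only that $q_i=sq_{i+1}$. ∎

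A *lift of level $j$* is a vector $N\in L(Z_2,\dots,Z_j)^2$ such that $N^*=f$ and the Jacobian matrix of $N$ with respect to each of $Z_2,\dots,Z_j$ is invertible. A lift does not involve $Z_1$. The vector $f$ is a lift of level $1$.

### 5.2 Lifts are fractional linear

**Lemma 5.2.** Let $C$ be a positive integer, and let $s$ and $1/\varepsilon$ be large in terms of $t$ and $C$. Suppose a lift $N$ of level $j$ has $h_0(N)\le Cq_j/s$ and $h_i(N)\le C$ for $i\ge2$. Then $h_i(N)\le t$ for $i\ge2$.

*Proof.* In this proof constants may depend on $C$.

Let $\mathcal O_\ell$ be the ring of fractions $P/P'$ with $P,P'\in O_\ell[Z]$ and $(P')^*$ a unit of $O_\ell$. It is integrally closed and stable under the $Z$-derivatives. The leading coefficients of $\chi_{N_1}$ and $\chi_{N_2}$ have nonzero values of degree $O(q_1)$. For almost all $\ell$ these values are units, and then $N\in\mathcal O_\ell^2$.

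For such $\ell$, take residues of the coefficients of $N$ and restrict each $Z_i$ to $\ell_i$, by putting
$$Z_i=(\zeta_i,\ a_\ell^{q_i}\zeta_i+b_\ell^{q_i}).$$
Call the result $\widetilde N\in k(x,\zeta)^2$. Its coordinates are roots of the restricted characteristic polynomials, which are nonzero. So their numerators and denominators have degree $O(q_j/s)$ in $x$ and degree $O(1)$ in each $\zeta_i$. The same bounds hold for
$$\widetilde N_2-a_\ell^{q_1}\widetilde N_1-b_\ell^{q_1}.$$
By (7), this function vanishes at $\zeta_i=x^{q_i}$. By uniqueness of digits, it vanishes identically.

Fix $i\ge2$. Form $N^{[m]}$ and the Jacobian matrix $J_i$ with respect to $Z_i$. Differentiating the last identity with respect to $\zeta_i$ shows that
$$\text{the residue of }N^{[m]}(1,a_\ell^{q_i})^*\text{ is parallel to }\ell_1\qquad(m\ge1).\tag{10}$$

For $2\le m\le C+2$ put
$$W=J_i^{-1}(Z_1-N),\qquad \beta_m=N^{[1]}(W)\wedge N^{[m]}(W).$$
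The elements $\det J_i$ and $\beta_m$ have $h_0=O(q_j/s)$ and all other heights $O(1)$. So they are short, and their values have height $O(q_1)$. In particular $\det J_i^*$ is nonzero, and it is a unit for almost all $\ell$.

For these lines, (10) with $m=1$ shows that the residue of $J_i^*$ maps the direction of $\ell_i$ onto that of $\ell_1$. Since $\bar z_1-\bar f$ is parallel to $\ell_1$, the residue of $W^*$ is parallel to $\ell_i$. By (10), $\beta_m^*$ has zero residue. The vanishing principle gives $\beta_m^*=0$, and Lemma 5.1 gives $\beta_m=0$.

The two coordinates of $W$ are algebraically independent over $L(Z_2,\dots,Z_j)$. So Lemma 3.2 applies in the pair $Z_i$, with $M=C+2$. Each coordinate of $N(Z_i+w)-\Pi_N(w)$ therefore vanishes to order at least $C+3$ at $w=0$. Its numerator has degree at most $C+1$ in $w$, so it is zero. Thus $N$ is fractional linear in $Z_i$, and Lemma 3.1(4) gives $h_i(N)\le t$. ∎

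### 5.3 Extracting one more conjugate

**Lemma 5.3.** There is an integer $C_1=C_1(t)\ge3$ with the following property. Let $N$ be a lift of level $j$ with $h_i(N)\le t$ for $i\ge2$. Suppose that $H=h_0(N)$ satisfies $C_1H<q_j$. Then $q_{j+1}$ is an integer, and there is a lift $N'$ of level $j+1$ with
$$h_0(N')\le C_1H/s,\qquad h_i(N')\le C_1\quad(i\ge2).$$

*Proof.* Since $f\notin K^2$, Lemma 3.1(3) gives $H\ge1$. In particular $q_j>2$.

Form $\Pi_N$ by (2), now using derivatives with respect to $x,y$. Put
$$G=z+\Pi_N^{-1}(Z_1).$$
The derivatives involved commute with evaluation. By Lemma 4.2, the denominators therefore have nonzero values, and $G^*=f^s$. By Lemma 3.1, $h_0(G)=O(H)$ and $h_i(G)=O(1)$ for $i\ge1$.

*The Jacobian matrices of $G$ in $Z_1,\dots,Z_j$ are invertible.* For $Z_1$ this holds because $G$ is a projective transformation of $Z_1$. For $i\ge2$, put $A(Z;X)=\Pi_N(X-z)$, where $X$ is a new pair of variables. The determinant of $\partial A/\partial Z_i$ is nonzero at $X=z$, where $A=N$. It is thus a nonzero rational function of $X$. It remains nonzero at $X=G$, since the coordinates of $G$ are algebraically independent over $L(Z_2,\dots,Z_j)$. Differentiating $A(Z;G)=Z_1$ gives
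$$\frac{\partial A}{\partial Z_i}+\frac{\partial A}{\partial X}\frac{\partial G}{\partial Z_i}=0.$$
Hence $\partial G/\partial Z_i$ is invertible.

*The coefficients of $G$ are $s$-th powers.* Since $f^s\notin K^2$, we have $G\notin k(Z)^2$. So there is a largest power $\sigma$ of $p$ with $G\in L^\sigma(Z)^2$. Let $\widehat G$ be obtained by taking $\sigma$-th roots of the coefficients, so that $\widehat G(Z)^\sigma=G(Z^\sigma)$. Comparing characteristic polynomials gives
$$1\le h_0(\widehat G)=h_0(G)/\sigma,\qquad h_i(\widehat G)=h_i(G)\quad(i\ge1).$$
Thus $\sigma=O(H)$. If $C_1$ is large enough, then $\sigma<q_j$, so $p$ divides $q_j/\sigma$.

Suppose $\sigma<s$. In the identity
$$f^{s/\sigma}=\widehat G(z^{q_1/\sigma},\dots,z^{q_j/\sigma}),$$
the left side and all the arguments are $p$-th powers. So $\widehat G_x$ and $\widehat G_y$ vanish at this point. They have $h_0=O(H/\sigma)<q_j/\sigma$, if $C_1$ is large enough, and their other heights are $O(1)$. Lemma 5.1, applied with the exponents $q_i/\sigma$, shows that they vanish identically. Then $\widehat G\in L^p(Z)^2$, contrary to the maximality of $\sigma$.

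Hence $s\le\sigma<q_j$, and $q_{j+1}$ is an integer. Take $s$-th roots of the coefficients of $G$, and rename each $Z_i$ as $Z_{i+1}$. Call the result $N'$. Since $z_{i+1}^s=z_i$, we have $((N')^*)^s=G^*=f^s$. So $N'$ is a lift with the required heights. ∎

### 5.4 The contradiction

Choose an integer $C_2=C_2(t)\ge(t+1)C_1$ such that $h(f)\le C_2q_1/s$. We prove by induction that, for every $j\ge1$, the number $q_j$ is an integer and there is a lift $N$ of level $j$ with
$$h_0(N)\le C_2q_j/s,\qquad h_i(N)\le t\quad(i\ge2).\tag{11}$$

For $j=1$ take $N=f$. Suppose $N$ satisfies (11), and take $s>C_1C_2$. Lemma 5.3 shows that $q_{j+1}$ is an integer, and gives a lift $N'$ with
$$h_0(N')\le C_1h_0(N)/s\le C_1C_2q_{j+1}/s.$$
Lemma 5.2, with $C=C_1C_2$, gives $h_i(N')\le t$ for $i\ge2$.

It remains to recover the constant $C_2$. Let $N''$ be obtained from $N'$ by substituting $Z_{j+1}=z_{j+1}$. By Lemma 5.1,
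$$h_0(N'')\le h_0(N')+tq_{j+1}\le(t+1)q_{j+1},\qquad h_i(N'')\le t\quad(i\ge2).$$
The coordinates of $N-N''$ are therefore short at level $j$. They have value zero, so $N=N''$. Hence $h_0(N)\le(t+1)q_{j+1}$, and
$$h_0(N')\le C_1h_0(N)/s\le C_2q_{j+1}/s.$$
This is (11) at level $j+1$.

The conditions imposed on $s$ and $\varepsilon$ do not depend on $j$. So $q/s^j$ is an integer for every $j$, which is impossible. This proves Proposition 2.1, and with it Theorem A. ∎

## 6. One blocking set

The next statement is a special case of Sziklai's size bound [12], and the count on a line below is his.

**Proposition 6.1.** If the largest proper subfield of $\mathbb F_q$ has sufficiently large order $r$, then every nontrivial blocking set has at least $q+q/r+1$ points.

*Proof.* Suppose a smaller one exists, and dualise. By Section 2, it contains a $1$-cover given by an irreducible form $F_0U+F_1V$ that satisfies (1), with $c\le q/r$. A concurrent cover is a full pencil, so this form is a datum. Sections 3 and 4 apply, with $L=K$.

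Write $f=(\nu_1/\nu_0,\nu_2/\nu_0)$, where the polynomials $\nu_i$ have no common factor and have maximum degree $d$. The polynomials $x\nu_0^s-\nu_1^s$ and $y\nu_0^s-\nu_2^s$ are coprime. Indeed, a common irreducible factor cannot divide $\nu_0$, so both $x$ and $y$ would be $p$-th powers in the function field of a curve. By (6), up to a constant,
$$R=(x\nu_0^s-\nu_1^s)v-(y\nu_0^s-\nu_2^s)u.$$

If $\deg\nu_0<d$, then $G_0$ and $G_1$ are $s$-th powers, not both zero, which contradicts (1). So $\deg R=q+sd+1$, and $sd+1\le c<q$. In homogeneous coordinates $X=(X_0,X_1,X_2)$,
$$R=\det(X,X^q,\nu^s).$$
A coordinate change $T\in\mathrm{GL}_3(q)$ preserves this shape if $\nu$ is transformed by the entrywise $s$-th root of $T$.

Choose an admissible $\ell$ on which $f$ is regular and its Jacobian determinant is a unit. Change coordinates so that $\ell$ is $X_2=0$. By (7), $\nu_2=X_2\kappa$ for a form $\kappa$ of degree $d-1$. The Jacobian condition gives $\kappa|_\ell\ne0$.

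Take a rational point $P$ of $\ell$, and move it to the affine origin by changing $X_0,X_1$. Modulo degree $q$, we have $R\equiv y\nu_1^s-x\nu_2^s$, and these two terms share no monomial. So $P$ lies on $se_P+1$ lines, where
$$e_P=\min(\operatorname{ord}_P\nu_1,\operatorname{ord}_P\nu_2).$$
If $e_P\ge1$, then $\kappa|_\ell$ has order at least $e_P-1$ at $P$. Also $P$ is then a zero of $(X_1\nu_0^s-X_0\nu_1^s)|_\ell$, which is a nonzero form of degree $sd+1$.

Let $n$ be the number of points with $e_P\ge1$. Counting the lines other than $\ell$ gives $\sum e_P=q/s+d$. Therefore
$$q/s+d-n=\sum_{e_P\ge1}(e_P-1)\le d-1,\qquad n\le sd+1.$$
It follows that $n\ge q/s+1$ and $\deg R\ge q+q/s+1$.

Some $e_P$ equals $1$, since otherwise $d>n>q/s$, contrary to $sd<q$. At that point the lowest part of $R$ is $y\lambda_1^s-x\lambda_2^s$, for linear forms $\lambda_1,\lambda_2$. It is a product of $s+1$ distinct rational lines, so these forms are independent. Thus a map $w\mapsto M(w^s)$, with $M\in\mathrm{PGL}_2(k)$, has $s+1$ fixed points in $\mathrm{PG}(1,q)$. Move three of them to $0,1,\infty$ by an element of $\mathrm{PGL}_2(q)$. The map becomes $w\mapsto w^s$, so $\mathbb F_s\subseteq\mathbb F_q$.

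Since $s<q$, we have $s\le r$. Hence $\deg R\ge q+q/r+1$, a contradiction. ∎

## 7. Disjoint linear blocking sets: proof of Theorem B

In this section implied constants are absolute. Let $q=r^m$ with $m\ge3$, and let $T$ be the kernel of the trace $\mathbb F_q\to\mathbb F_r$. Let $B$ be the set of points spanned by the nonzero vectors of $T\times\mathbb F_r\times\mathbb F_r$. This space has $\mathbb F_r$-dimension $m+1$, so $B$ meets every line.

The set $B$ consists of $(1:0:0)$ and $q/r$ further points on each of $r+1$ lines through it. Call these lines *long*. In the language of [9], $B$ is a union of $r+1$ clubs with a common head. Thus $|B|=q+q/r+1$, and every other line has at most $r+1$ points of $B$.

**Lemma 7.1.** For uniformly random $g\in\Gamma=\mathrm{SL}_3(q)$,
$$\Pr(B\cap gB=\emptyset)\ge\tfrac13-O(1/r).$$

*Proof.* Put $X=|B\cap gB|$. The group $\Gamma$ is transitive on points, on ordered pairs of distinct points, on ordered triangles, and on ordered triples of distinct collinear points. Hence
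$$\mathbb E X=1+O(1/r),\qquad \mathbb E[X(X-1)]=1+O(1/r).$$

Let $\mathcal E$ be the event that $g$ maps some long line to a long line. Then $\Pr(\mathcal E)=O(r^2/q^2)$.

We claim that $\mathbb E[X(X-1)\mathbf 1_{\mathcal E}]=O(1/r)$. Pairs on long lines form a fraction $O(1/r)$ of the pairs of $B$, so they contribute $O(1/r)$. For any other pair $P,P'$, condition on $gP$ and $gP'$. The elations with axis $PP'$ move each long line in an orbit of size $q$. So the conditional probability of $\mathcal E$ is at most $(r+1)^2/q=O(1/r)$. This proves the claim.

Now consider $\mathbb E[X(X-1)(X-2)\mathbf 1_{\mathcal E^c}]$. The plane has at least $q^6$ ordered triangles, so triangles contribute at most $|B|^6/q^6=1+O(1/r)$.

The plane has at least $q^5$ ordered collinear triples. The set $B$ has $O(q^3/r^2)$ of them on long lines and $O(q^2r)$ on other lines. Outside $\mathcal E$, a triple and its image cannot both lie on long lines. So collinear triples contribute
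$$O\!\left(\frac{q^2r\,(q^2r+q^3/r^2)}{q^5}\right)=O(1/r).$$

Multiply the inequality $\mathbf 1_{X=0}\ge1-X+\binom X2-\binom X3$ by $\mathbf 1_{\mathcal E^c}$ and take expectations. This gives $\Pr(X=0)\ge1-1+\frac12-\frac16-O(1/r)$. ∎

Choose $r_1$ so that this probability is at least $1/4$. Join $g,g'\in\Gamma$ when $gB\cap g'B=\emptyset$. This defines an undirected Cayley graph of degree at least $|\Gamma|/4$. We find a clique by the argument of [10].

Every nontrivial complex representation of $\Gamma$ has dimension at least $q^2-1$. Indeed, the elations with a fixed axis form a group $\mathbb F_q^2$ whose conjugates generate $\Gamma$. So some nontrivial character of this group occurs, and its normaliser permutes all $q^2-1$ such characters transitively.

Each eigenspace of the adjacency matrix within the orthogonal complement of the constants is a nontrivial representation of $\Gamma$. The squares of all eigenvalues sum to at most $|\Gamma|^2$. So the eigenvalues on that complement have absolute value at most $2|\Gamma|/q$.

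Consequently a set $Y\subseteq\Gamma$ induces a subgraph of average degree at least $|Y|/4-2|\Gamma|/q$. This is at least $|Y|/8$ when $|Y|\ge16|\Gamma|/q$.

Start with $Y=\Gamma$. Repeatedly choose a vertex of maximum degree in $Y$, and replace $Y$ by its neighbourhood in $Y$. Since $q\ge8^t$, this produces a clique $g_1,\dots,g_t$. The sets $g_iB$ prove Theorem B. ∎

## 8. Proof of Theorem C, and a consequence

Write $q=r^m$, with $r$ large in terms of $t$. For $m\ge3$, Theorem B gives $\tau_t(q)\le t(q+q/r+1)$. For $m=2$, the same bound follows from the classical partition of the plane into $r^2-r+1$ Baer subplanes.

Conversely, let $B$ be a $t$-fold blocking set with $|B|\le t(q+q/r+1)$. For large $r$, this is at most $(t+\varepsilon_t)q$. By Theorem A, $B$ is a disjoint union of $t\ge2$ blocking sets. None contains a line, since that line would miss the others. By Proposition 6.1, each has at least $q+q/r+1$ points. So equality holds throughout. ∎

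Theorem A also transfers structure theorems from single to multiple blocking sets. The *exponent* of a minimal blocking set of size less than $3(q+1)/2$ is the largest $e$ such that every line meets it in $1 \pmod{p^e}$ points. Sziklai's preprint [12] states that such a set, if nontrivial, has at least $q+q/p^e+1$ points, and that it is $\mathbb F_{p^e}$-linear if $p^e\ge5$. The following corollary is the only statement here that relies on those results.

**Corollary.** Let $t\ge2$, and take $\varepsilon_t\le1/5$ in Theorem A. Every minimal $t$-fold blocking set with at most $(t+\varepsilon_t)q$ points is a disjoint union of $t$ linear blocking sets.

*Proof.* Split the set by Theorem A. Each part is minimal and nontrivial. Each has at most $6q/5$ points, because every other part has more than $q$. Its exponent therefore satisfies $p^e\ge5$, so it is linear. ∎

## References

1. G. Bacsó, T. Héger, T. Szőnyi, The 2-blocking number and the upper chromatic number of PG(2,q), *J. Combin. Des.* 21 (2013), 585–602.
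2. S. Ball, The number of directions determined by a function over a finite field, *J. Combin. Theory Ser. A* 104 (2003), 341–350.
3. S. Ball, A. Blokhuis, M. Lavrauw, Linear (q+1)-fold blocking sets in PG(2,q⁴), *Finite Fields Appl.* 6 (2000), 294–301.
4. A. Blokhuis, L. Lovász, L. Storme, T. Szőnyi, On multiple blocking sets in Galois planes, *Adv. Geom.* 7 (2007), 39–53.
5. A. Blokhuis, L. Storme, T. Szőnyi, Lacunary polynomials, multiple blocking sets and Baer subplanes, *J. London Math. Soc. (2)* 60 (1999), 321–332.
6. A. A. Bruen, Blocking sets in finite projective planes, *SIAM J. Appl. Math.* 21 (1971), 380–392.
7. B. Csajbók, M. R. Kepes, E. M. Robin, B. Sógor, S. Wang, E. Williams, Small 3-fold blocking sets in PG(2,pⁿ), arXiv:2512.24689.
8. J. De Beule, T. Héger, T. Szőnyi, G. Van de Voorde, Blocking and double blocking sets in finite planes, *Electron. J. Combin.* 23(2) (2016), P2.5.
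9. L. Denaux, J. D'haeseleer, G. Van de Voorde, A higgledy-piggledy set of planes based on the ABB-representation of linear sets, arXiv preprint, 2022.
10. W. T. Gowers, Quasirandom groups, *Combin. Probab. Comput.* 17 (2008), 363–387.
11. P. Sziklai, On small blocking sets and their linearity, *J. Combin. Theory Ser. A* 115 (2008), 1167–1182.
12. P. Sziklai, The Linearity Conjecture, arXiv:2610.30503.
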